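# Exact Simulation of McKean–Vlasov Diffusions with Gaussian Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A McKean–Vlasov diffusion is a process whose coefficients depend on its own law. It is usually simulated by a discretised system of interacting particles, and both the time step and the finite population bias the result. We construct an algorithm that samples such a diffusion exactly, at finite expected cost, in any dimension and over any finite horizon. The bounded drift and the uniformly elliptic diffusion matrix may both depend nonlinearly on the law. Expectations can therefore be computed with error $\varepsilon$ at the optimal cost $O(\varepsilon^{-2})$. The nonlinearity must be of class $C^\gamma$ for some $\gamma>2$, and we show that this threshold is sharp. The method also covers singular drift kernels, including that of the two-dimensional vorticity equation.

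## 1 Introduction

McKean–Vlasov equations describe a typical member of a large interacting population ([16], [20]). The state $X_t$ solves a stochastic differential equation whose coefficients involve the law $\mu_t$ of $X_t$. Since $\mu_t$ is unknown, the coefficients cannot be evaluated, and numerical schemes replace it by an empirical measure. This leaves two questions. Can $X_T$ be sampled without any bias in finite expected time? Can $\mathbb E[\varphi(X_T)]$ be computed at the cost $O(\varepsilon^{-2})$ of plain Monte Carlo? They are hardest when the diffusion matrix depends on $\mu_t$. An arbitrarily small error in $\mu_t$ may then produce a path law that is singular with respect to the true one.

Our starting point is the Gaussian mixture filter of Crisan and Li [8]. There a particle is a Gaussian measure, which carries a fraction $\alpha$ of the noise in its variance and is recentred at a random point at each correction time. The discrepancy with the true evolution is written in mild form and bounded by iteration. We keep this structure, but we *sample* the discrepancy instead of bounding it. This is possible because a particle that carries slightly too little variance has a nonnegative discrepancy.

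The error of the discretised particle method was analysed by Bossy and Talay [6]. Multilevel versions were developed by Haji-Ali and Tempone [11], who reach the cost $\varepsilon^{-2}\log^2\varepsilon$ under assumed convergence rates, and by Szpruch and Tse [21]. The multilevel Picard method of Hutzenthaler, Kruse and Nguyen [13] costs $\varepsilon^{-2-\delta}$ for additive noise, and it was extended to nonconstant diffusion coefficients in [17]. All these methods are biased. For ordinary diffusions, exact simulation goes back to Beskos and Roberts [2]. Blanchet and Zhang [5] treated general multivariate diffusions, with infinite expected running time. Recently Blanchet, Jin and Liu [4] obtained finite expected cost for uniformly elliptic diffusions with bounded coefficients and bounded derivatives. These samplers evaluate the coefficients, so they do not apply to a McKean–Vlasov equation.

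### 1.1 Contribution of the paper

We answer both questions for coefficients that are functions of $\int K(x,x')\mu_t(dx')$. The precise assumptions are in Section 2.

**Theorem. Suppose that the coefficients are bounded, the diffusion matrix is uniformly elliptic and Hölder continuous in space, $K$ is bounded and Hölder continuous, and the dependence on $\int K\,d\mu_t$ is $C^\gamma$ with $\gamma>2$. Then $X_T$ can be sampled exactly at expected cost at most $Ce^{CT}$. The conclusion fails if $C^\gamma$ is replaced by $C^{1,1}$.**

We know of no earlier exact sampler for a general class of McKean–Vlasov diffusions. Three difficulties must be overcome. First, we need a nonnegative expansion of the transition density. Second, its terms are nonlinear functions of unknown means, and they must be estimated without bias and without losing their sign. For this we use Gaussian particles again: we replace the point mass at the unknown mean by a Gaussian measure, which can be sampled exactly. Third, the sampler calls itself at earlier times, and these calls must not accumulate at time zero.

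Several ingredients come from elsewhere.

- The expansion is a variant of Levi's parametrix method, whose signed form was used for simulation in [1]. Nonnegative Levi kernels appear in the random walk methods of [10].
- The Poisson coin comes from the exact simulation literature [2], and it is used for exponential tilting in [9]. Randomised telescoping sums are used as in [3] and [18].
- Holtz, Nazarov and Peres [12] related the smoothness of a function to the number of tosses needed to simulate a coin with that bias. Their result suggests the threshold $\gamma=2$.
- Recursive trees for nonlinear equations go back to Wild [22]; see also [14].
- The gain of a power of $t$ from Hölder regularity of $K$ underlies the well-posedness theory in [7].

The paper is arranged as follows. Section 2 states the problem and the results. Section 3 describes the algorithm. Section 4 proves that it is exact and has finite expected cost. Section 5 gives the example showing that the threshold is sharp, and Section 6 concludes. Two lemmas are proved in the Appendix.

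### 1.2 Notations

- $|\cdot|$ – the Euclidean norm of a vector or matrix.
- $\mu(\varphi)$ – the integral of $\varphi$ with respect to $\mu$.
- $\Gamma_V$ – the centred Gaussian density with covariance $V$. Without a subscript, $\Gamma$ is Euler's function.
- $\|F\|_\gamma$, for $2<\gamma<3$ – the sum of the supremum norms of $F$, $\nabla F$, $\nabla^2F$ and the $(\gamma-2)$-Hölder seminorm of $\nabla^2F$.
- $C,c$ – positive constants that may change from line to line. They depend only on the parameters $d,k,L,\beta,\gamma$ below, and on $\nu$ in Theorem 2.2.

## 2 The Simulation Problem and Key Results

Let $W$ be a $d$-dimensional Brownian motion, and let $X$ be a weak solution of

$$dX_t=B\big(t,X_t,m_t(X_t)\big)dt+A\big(t,X_t,m_t(X_t)\big)^{1/2}dW_t,\qquad m_t(x)=\mu_t\big(K(x,\cdot)\big),\tag{2.1}$$

where $\mu_t$ is the law of $X_t$. The initial law $\mu_0$ is arbitrary. The functions $A$ and $B$ are Borel on $[0,\infty)\times\mathbb R^d\times\mathbb R^k$, and $K:\mathbb R^d\times\mathbb R^d\to\mathbb R^k$. We assume that there are known constants $L\ge1$, $\beta\in(0,1]$ and $\gamma\in(2,3)$ such that:

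**(A1)** $|K|\le L$ and $|K(x,y)-K(x',y')|\le L(|x-x'|^\beta+|y-y'|^\beta)$.

**(A2)** $\|A(t,x,\cdot)\|_\gamma\le L$ and $\|B(t,x,\cdot)\|_\gamma\le L$.

**(A3)** $A$ is symmetric, $A\ge L^{-1}I$, and $|A(t,x,m)-A(t,x',m)|\le L|x-x'|^\beta$.

No continuity in $t$ is required, and $B$ need not be continuous in $x$. Well-posedness for coefficients of this kind is studied in [7]. We use only that $X$ is a weak solution.

An algorithm may draw from $\mu_0$ and evaluate $A$, $B$ and $K$ at points of its choice. It may also perform real arithmetic and comparisons, evaluate elementary functions, and draw uniform, normal and gamma variables. Its *cost* is the total number of these operations.

**Theorem 2.1.** *Under (A1)–(A3) there is an algorithm which, given $J$ times in $[0,T]$, returns a sample from the exact joint law of $X$ at these times. Its expected cost is at most $CJe^{CT}$.*

Averaging independent samples gives an unbiased estimator of $\mathbb E[\varphi(X_T)]$ for any measurable $\varphi$ with $\operatorname{Var}\varphi(X_T)<\infty$. Its root mean square error is at most $\varepsilon$ at expected cost

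$$Ce^{CT}\big(1+\varepsilon^{-2}\operatorname{Var}\varphi(X_T)\big).$$

The order $\varepsilon^{-2}$ is optimal, since that many draws are needed even to estimate the weights of a two-point initial law.

For additive noise we can allow singular kernels.

**Theorem 2.2.** *Let $B$ satisfy (A2), and let $G:\mathbb R^d\to\mathbb R^k$ be Borel with $|G(\xi)|\le L(1+|\xi|^{-\nu})$, where $0\le\nu<d$. Let $X$ solve*

$$dX_t=B\big(t,X_t,G*\mu_t(X_t)\big)dt+dW_t.$$

*Assume that $\mu_t$ has a density $f_t\le L$ for $t\le T$, and that $G$ and $f_0$ can be evaluated. Then the conclusion of Theorem 2.1 holds.*

For example, let $d=2$ and $G(\xi)=\xi^\perp/(2\pi|\xi|^2)$, with drift proportional to $G*\mu_t$. Then $f_t$ solves the Navier–Stokes vorticity equation [15], and the maximum principle gives $f_t\le\|f_0\|_\infty$. The velocity is thus bounded, so $B$ can be taken to be a smoothly truncated linear map. Hence a bounded, integrable, nonnegative vorticity can be sampled exactly at any time and any positive viscosity.

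**Theorem 2.3.** *Let $T>0$. There is an equation (2.1) with $d=1$, $A=1$, smooth bounded $K$ and a bounded function $B=B(m)$ of class $C^{1,1}$, with the following property. Every algorithm that samples $X_T$ exactly for all initial laws on $\{0,\pi\}$ makes an infinite expected number of draws from $\mu_0$ when $\mu_0$ is uniform.*

## 3 The Sampling System with Gaussian Particles

Put

$$a(t,x)=A(t,x,m_t(x)),\qquad b(t,x)=B(t,x,m_t(x)),\qquad \eta=\frac{\beta(\gamma-2)}{8\gamma}\in\big(0,\tfrac14\big).$$

The assumptions give $|a(t,x)-a(t,y)|\le2L^2|x-y|^{2\eta}$. The martingale problem for bounded Borel coefficients is well posed when the diffusion matrix is uniformly elliptic and continuous in space, uniformly in time ([19], Theorem 7.2.1). So $X$ is a Markov process with generator $\mathcal L_t=\frac12a:\nabla^2+b\cdot\nabla$. We write $P_{s,t}(x,dy)$ for its transition kernels.

A *link* joins $(s,x)$ to $(t,y)$, where $\theta=t-s\in(0,1]$. Its scaled displacement is $z=(x-y)/\sqrt\theta$, and its *input* is

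$$u=(\Sigma,\bar a,D,\bar b)=\Big(\frac1\theta\int_s^ta(r,y)\,dr,\ \ a(s,x),\ \ \frac{a(s,x)-a(s,y)}{|x-y|^{2\eta}},\ \ \theta^{1/2-\eta}b(s,x)\Big),\tag{3.1}$$

with $D=0$ if $x=y$. For $j=1,2$, let $U_j$ be the compact set of quadruples in which $\Sigma,\bar a,D$ are symmetric, $\Sigma$ and $\bar a$ have spectra in $[(jL)^{-1},jL]$, $|D|\le2jL^2$ and $|\bar b|\le jL$. The input always lies in $U_1$, which is contained in the interior of $U_2$.

Let $M\ge1$ be a constant, and write $v=\Sigma^{-1}z$, $q=z\cdot v$ and $\rho=M+q$. The Gaussian particle is

$$Z(s,x;t,y)=\Gamma_{\theta\Sigma}(x-y)\exp(-\theta^\eta\rho^2).\tag{3.2}$$

Its logarithmic gradient in $x$ is that of a Gaussian that carries only the fraction $\alpha=(1+4\theta^\eta\rho)^{-1}$ of the local variance. Its discrepancy will turn out to be $H=\theta^{\eta-1}hZ$, where

$$\begin{aligned}h={}&\eta\rho^2+(1+4\theta^\eta\rho)\Big[2\rho\,v\cdot\bar av+\tfrac12|z|^{2\eta}v\cdot Dv-\bar b\cdot v\Big]\\&-\tfrac12|z|^{2\eta}\operatorname{tr}(\Sigma^{-1}D)-4v\cdot\bar av-2\rho\operatorname{tr}(\Sigma^{-1}\bar a).\end{aligned}\tag{3.3}$$

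Define two explicit functions of $(\theta,z,u)$ by

$$E_0=\log C_1+\log\frac{\Gamma_{4LI}(z)}{\Gamma_\Sigma(z)}+\theta^\eta\rho^2,\qquad E_1=E_0-\log h.$$

Lemma 4.1 fixes $M$ and $C_1$ so that $h\ge1$ and $E_0,E_1\ge2$. By construction,

$$Z=C_1\Gamma_{4L\theta I}(x-y)e^{-E_0},\qquad H=C_1\theta^{\eta-1}\Gamma_{4L\theta I}(x-y)e^{-E_1}.\tag{3.4}$$

Finally, set

$$w_n(\tau)=\frac{(2C_1)^{n+1}\Gamma(\eta)^n\tau^{n\eta}}{\Gamma(1+n\eta)},\qquad N_0=\sup_{n\ge0}w_n(1)<\infty.$$

The routine $\mathrm{Sample}(T)$ runs as follows.

**Initialisation**: Draw $X_0$ from $\mu_0$, and divide $[0,T]$ into $\lceil T\rceil$ equal steps.

**Recursion**: To move from $(s,x)$ to the end $t$ of the current step, make a *proposal*. Draw $n\ge0$ with probability $2^{-n-1}$. Draw $(\theta_0,\dots,\theta_n)/(t-s)$ from the Dirichlet law with parameters $(1,\eta,\dots,\eta)$, and draw independent $z_0,\dots,z_n\sim\mathcal N(0,4LI)$. Starting from $(t_0,x_0)=(s,x)$, put

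$$t_{i+1}=t_i+\theta_i,\qquad x_{i+1}=x_i-\sqrt{\theta_i}\,z_i.$$

This gives a chain of $n+1$ links, with inputs $u_0,\dots,u_n$.

**Correction**: Accept the proposal with probability

$$\frac{w_n(t-s)}{N_0}\,e^{-E_0(\theta_0,z_0,u_0)}\prod_{i=1}^ne^{-E_1(\theta_i,z_i,u_i)}.\tag{3.5}$$

If it is accepted, move to $(t,x_{n+1})$. Otherwise make a new proposal.

The inputs depend on the unknown laws $\mu_r$, so (3.5) cannot be computed. Section 4.2 shows how to toss a coin with this probability using *probes*. Let $\Phi$ be the set of functions with $|\varphi|\le1$ and $|\varphi(x)-\varphi(y)|\le|x-y|^{2\eta}$. A probe at time $r>0$ receives some $\varphi\in\Phi$ and uses fresh randomness. It is *valid* if it stops almost surely and returns a variable with mean $\mu_r(\varphi)$ and absolute value at most $1+2N_0$.

**Probe**: If $r>1$, return $\varphi(\mathrm{Sample}(r))$. If $r\le1$, draw $X_0$ from $\mu_0$ and make one proposal from $(0,X_0)$ to time $r$. Put $\Delta=\varphi(x_{n+1})-\varphi(X_0)$, and run the correction only with probability $|\Delta|/2$. Return

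$$\varphi(X_0)+2N_0\operatorname{sign}(\Delta)\,\mathbf 1\{\text{the correction is run and accepts}\}.\tag{3.6}$$

Thus corrections call probes, and probes call corrections. At small times $\Delta$ is small, so a probe rarely calls a correction. This is what stops the recursion.

## 4 Analysis of Exactness and Cost

### 4.1 Evolution Equation for the Gaussian Particle

**Lemma 4.1.** *The constants $M$ and $C_1$ can be chosen so that, for all $\theta\in(0,1]$, $z\in\mathbb R^d$ and $u\in U_2$,*

$$h\ge1,\qquad 2\le E_i\le C(1+|z|)^4\quad(i=0,1).$$

*The derivatives of $E_0$ and $E_1$ in $u$ of order at most three are bounded there by $C(1+|z|)^c$.*

*Proof.* See Appendix A.1. ∎

**Proposition 4.2.** *For $0<t-s\le1$ and every $x$, the measure $P_{s,t}(x,dy)$ has the density*

$$p(s,x;t,y)=\sum_{n\ge0}\int Z(s,x;t_1,x_1)\prod_{i=1}^nH(t_i,x_i;t_{i+1},x_{i+1})\prod_{i=1}^ndt_i\,dx_i,\tag{4.1}$$

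*where $s<t_1<\dots<t_n<t$ and $(t_{n+1},x_{n+1})=(t,y)$.*

*Proof.* Fix $(t,y)$. Write $V=\theta\Sigma$, $w=V^{-1}(x-y)$, $\psi=4\theta^\eta\rho$ and $a_x=a(s,x)$, $a_y=a(s,y)$. For almost every $s$ we have $\partial_sV=-a_y$, and hence $\partial_sq=w\cdot a_yw$. Differentiating (3.2) gives

$$\begin{aligned}\nabla_xZ/Z&=-(1+\psi)w,\\ \nabla_x^2Z/Z&=\big[(1+\psi)^2-8\theta^\eta\big]ww^\top-(1+\psi)V^{-1},\\ \partial_sZ/Z&=\tfrac12\operatorname{tr}(V^{-1}a_y)-\tfrac12(1+\psi)\,w\cdot a_yw+\eta\theta^{\eta-1}\rho^2.\end{aligned}$$

Therefore

$$\begin{aligned}\frac{(\partial_s+\mathcal L_s)Z}{Z}={}&\eta\theta^{\eta-1}\rho^2+(1+\psi)\Big[\tfrac12\psi\,w\cdot a_xw+\tfrac12w\cdot(a_x-a_y)w-b\cdot w\Big]\\&-\tfrac12\operatorname{tr}\big(V^{-1}(a_x-a_y)\big)-4\theta^\eta w\cdot a_xw-\tfrac12\psi\operatorname{tr}(V^{-1}a_x).\end{aligned}$$

Substitute $w=v/\sqrt\theta$ and $a_x-a_y=\theta^\eta|z|^{2\eta}D$. The right side becomes $\theta^{\eta-1}h$, so $(\partial_s+\mathcal L_s)Z=H$.

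Now start $X$ from $(s,x)$. The function $Z$ is smooth in $(\theta,V,x)$, and $V$ is Lipschitz in time. For $t'<t$, Itô's formula gives

$$\mathbb E\,Z(t',X_{t'};t,y)=Z(s,x;t,y)+\mathbb E\int_s^{t'}H(r,X_r;t,y)\,dr.\tag{4.2}$$

Let $\varphi$ be continuous with compact support. As $t'\uparrow t$,

$$\int Z(t',x';t,y)\varphi(y)\,dy\to\varphi(x')\quad\text{uniformly in }x'.$$

To see this, substitute $y=x'-\sqrt\theta z$ with $\theta=t-t'$. Replacing $y$ by $x'$ in $\Sigma$ changes it by at most $C\theta^\eta|z|^{2\eta}$. The factor $\exp(-\theta^\eta\rho^2)$ tends to one, and (3.4) provides a dominating function.

Integrate (4.2) against $\varphi(y)\,dy$ and let $t'\uparrow t$, using (3.4) again. We obtain the mild equation

$$P_{s,t}(x,dy)=\Big[Z(s,x;t,y)+\int_s^t\!\!\int P_{s,r}(x,dx')H(r,x';t,y)\,dr\Big]dy.$$

By (3.4), $\int H(r,x';t,y)\,dy\le C_1(t-r)^{\eta-1}$. After $n$ iterations of the mild equation, the remainder therefore has mass at most $(C_1\Gamma(\eta))^n/\Gamma(1+n\eta)$. This tends to zero, which proves (4.1). ∎

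**Corollary 4.3.** *For one proposal from $(s,x)$ to time $t$, followed by the correction (3.5),*

$$\mathbb P(\text{acceptance},\ x_{n+1}\in dy)=N_0^{-1}P_{s,t}(x,dy).$$

*Hence each step of $\mathrm{Sample}$ is exact and uses $N_0$ proposals on average. Also, (3.6) has mean $\mu_r(\varphi)$.*

*Proof.* Put $\tau=t-s$. The proposal has density

$$2^{-n-1}\,\frac{\Gamma(1+n\eta)}{\Gamma(\eta)^n\tau^{n\eta}}\prod_{i=1}^n\theta_i^{\eta-1}\prod_{i=0}^n\Gamma_{4L\theta_iI}(x_i-x_{i+1}).$$

By (3.4), its product with (3.5) is $N_0^{-1}$ times the integrand in (4.1). The mean of (3.6) is consequently

$$\mu_0(\varphi)+N_0\,\mathbb E\big[\Delta\,\mathbf 1\{\text{acceptance}\}\big]=\mu_0(\varphi)+\mathbb E\big[\varphi(X_r)-\varphi(X_0)\big]=\mu_r(\varphi).\qquad∎$$

### 4.2 The Correction Step with Unknown Coefficients

We use two elementary facts.

The first is the *Poisson coin*. Suppose that we can draw independent copies $\hat E_j\in[0,\bar E]$ of a variable with mean $E$. Draw $N\sim\mathrm{Poisson}(\bar E)$, and let each $j\le N$ reject independently with probability $\hat E_j/\bar E$. Then no rejection occurs with probability $e^{-E}$.

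The second is Wald's identity. Suppose that a routine decides from the past whether to make its next call, and with which arguments, and that each call uses fresh randomness. Then the expected total cost of the calls is the expected sum of their conditional mean costs. The same holds for any other nonnegative quantity attached to the calls.

**Lemma 4.4.** *Let $F:\mathbb R^l\to\mathbb R^{l'}$ satisfy $\|F\|_{\gamma'}\le\Lambda$, where $2<\gamma'<3$ and $\Lambda\ge1$. Suppose that we can draw independent copies of a vector $Y$ with $|Y|\le R$. Then we can generate $\hat F$ such that*

$$\mathbb E\hat F=F(\mathbb EY),\qquad\operatorname{dist}\big(\hat F,F(\mathbb R^l)\big)\le1.$$

*The expected number of draws, evaluations of $F$ and other operations is at most $C'\Lambda$, where $C'$ depends only on $l,l',R,\gamma'$.*

*Proof.* See Appendix A.2. ∎

The *own cost* of a routine is its cost outside the probes that it calls. Its *intensity* is the measure that assigns to a set of times the expected number of probes it calls directly at those times.

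**Lemma 4.5.** *Assume that probes are valid. For every link we can generate an unbiased estimator of $u$ that is bounded by $C$ and has expected own cost at most $C$. Its intensity is at most $C(\mathrm{Unif}(s,t)+\delta_s)$. For the component $\Sigma$ alone, the term $\delta_s$ is absent.*

*Proof.* The coordinates of $K(x,\cdot)/(2L)$ belong to $\Phi$. Probes at time $r$ therefore give bounded unbiased estimators of $m_r(x)$. Applying Lemma 4.4 to $A(r,x,\cdot)$ and $B(r,x,\cdot)$ gives such estimators of $a(r,x)$ and $b(r,x)$. This deals with $\bar a$ and $\bar b$, and with $D$ when $|x-y|\ge1$. For $\Sigma$, first draw $r$ uniformly in $(s,t)$, and then estimate $a(r,y)$.

It remains to estimate $D$ when $\ell=|x-y|\in(0,1)$. Let

$$\phi=\ell^{-\beta/2}\big(K(x,\cdot)-K(y,\cdot)\big).$$

By (A1), $|\phi|\le L$ and

$$|\phi(\xi)-\phi(\xi')|\le2L\ell^{-\beta/2}\min(\ell,|\xi-\xi'|)^\beta\le2L|\xi-\xi'|^{\beta/2}.$$

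So the coordinates of $\phi/(2L)$ belong to $\Phi$, and probes give bounded unbiased estimators of the pair $(m_s(y),\mu_s(\phi))$.

Take a fixed $C^3$ cutoff $\chi$ with compact support, equal to one on the ball of radius $L$, and put

$$F_0(m,e)=\chi(e)\big[A(s,x,m+\ell^{\beta/2}e)-A(s,y,m)\big].$$

Then $F_0(m_s(y),\mu_s(\phi))=\ell^{2\eta}D$. Moreover $\|F_0\|_\infty\le C\ell^{\beta/2}$ and $\|F_0\|_\gamma\le C$. With $\gamma'=1+\gamma/2$, the interpolation inequality for Hölder norms gives

$$\|F_0\|_{\gamma'}\le C\|F_0\|_\infty^{1-\gamma'/\gamma}\|F_0\|_\gamma^{\gamma'/\gamma}\le C\ell^{\beta(\gamma-2)/(4\gamma)}=C\ell^{2\eta}.$$

Now apply Lemma 4.4 to $\ell^{-2\eta}F_0$. ∎

For the $i$-th link of a proposal, put

$$\sigma_i=\mathrm{Unif}(t_i,t_{i+1})+\mathbf 1_{\{i\ge1\}}\delta_{t_i}.$$

**Proposition 4.6.** *Assume that probes are valid. Given a proposal, the correction (3.5) can be carried out exactly. Its expected own cost is at most $C\sum_i(1+|z_i|)^c$, and its intensity is at most $C\sum_i(1+|z_i|)^c\sigma_i$.*

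*Proof.* The first factor in (3.5) is known. It suffices to toss one independent coin for each link.

Fix a $C^3$ function $\chi$ with values in $[0,1]$, equal to one on $U_1$ and supported in the interior of $U_2$. Here and in Lemma 4.5 the cutoff can be a spline, so that evaluating it has bounded cost. For a link with $i\ge1$, define

$$F(u)=\chi(u)E_1(\theta_i,z_i,u)+2(1-\chi(u)).$$

By Lemma 4.1,

$$F(u_i)=E_1(\theta_i,z_i,u_i),\qquad 2\le F\le C(1+|z_i|)^4,\qquad\|F\|_\gamma\le C(1+|z_i|)^c.$$

Lemmas 4.4 and 4.5 give unbiased estimators of $F(u_i)$ with values in $[1,\,1+C(1+|z_i|)^4]$. The Poisson coin turns them into a coin of probability $e^{-F(u_i)}$.

For the first link, use $E_0$ in the same way. It depends only on $\Sigma$, so we use a cutoff in that variable alone and estimate only $\Sigma$. The bounds follow from Wald's identity. ∎

There is no circularity in these constants. The number $N_0$, which bounds the probes, was fixed by Lemma 4.1 before any estimator was introduced.

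### 4.3 Termination of the Recursion

For a proposal on the interval $[0,1]$, define the measure

$$\kappa=\mathbb E\Big[\Big(1+\sum_j|z_j|\Big)\sum_i(1+|z_i|)^c\sigma_i\Big].$$

It is finite, since $n$ is geometric and the $z_i$ are Gaussian. It is carried by the open interval $(0,1)$. By Proposition 4.6, the intensity of one proposal and its correction on any step is at most $C$ times the affine image of $\kappa$ on that step.

Give a probe at time $r$ the *weight* $e^{\lambda r}$.

**Lemma 4.7.** *There is a constant $\lambda\ge1$ with the following property. Consider a probe at time $r$, and assume that the probes it calls are valid. Then it is valid, its expected own cost is at most $Ce^{\lambda r}$, and the expected total weight of the probes it calls directly is at most $\frac12e^{\lambda r}$.*

*Proof.* Validity, and the bound $C(1+r)$ on the expected own cost, follow from Corollary 4.3 and Proposition 4.6.

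Let $r\le1$. Since $\varphi\in\Phi$, the probability of running the correction is at most

$$|x_{n+1}-X_0|^{2\eta}\le r^\eta\Big(1+\sum_j|z_j|\Big).$$

The expected total weight, divided by $e^{\lambda r}$, is therefore at most

$$Cr^\eta\int e^{-\lambda r(1-s)}\kappa(ds)\le C\int\min\big\{1,(\lambda(1-s))^{-\eta}\big\}\,\kappa(ds).\tag{4.3}$$

Let $r>1$. The steps of $\mathrm{Sample}(r)$ have length at least $1/2$, and each uses $N_0$ proposals on average. The same ratio is then at most

$$C\sum_{j\ge0}\int e^{-\lambda(j+1-s)/2}\kappa(ds).\tag{4.4}$$

The right side of (4.3) and the bound (4.4) do not depend on $r$. Since $\kappa(\{1\})=0$, both tend to zero as $\lambda\to\infty$ by dominated convergence. ∎

*Proof of Theorem 2.1.* Run $\mathrm{Sample}(T)$ with the $J$ prescribed times added to the grid. It has at most $J+\lceil T\rceil$ steps. The probes that it calls form generation $1$, those that they call form generation $2$, and so on. Give every potential call its own independent random seed.

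Let $\mathcal A_j$ be the algorithm in which every probe of generation $j$ is replaced by an ideal one. An ideal probe has no cost and returns $\varphi(X')$ for an independent $X'\sim\mu_r$. By Lemma 4.7 and downward induction on the generation, all probes in $\mathcal A_j$ are valid. By Corollary 4.3 and the Markov property, the output of $\mathcal A_j$ has the required law.

Put $Q=CJe^{(\lambda+1)T}$, with $C$ large enough. In $\mathcal A_j$, generation $1$ has expected total weight at most $Q$. By Lemma 4.7, generation $i\le j$ has expected total weight at most $2^{1-i}Q$. Summing the own costs over the generations shows that the expected cost of $\mathcal A_j$ is at most $CQ$, uniformly in $j$.

Let $\Omega_j$ be the event that $\mathcal A_j$ calls no probe of generation $j$. All weights are at least one, so $\mathbb P(\Omega_j^c)\le2^{1-j}Q$. On $\Omega_j$, the actual algorithm performs exactly the same operations as $\mathcal A_j$. In particular, the events $\Omega_j$ increase, and the actual algorithm stops almost surely.

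For every $j$, its output law is within $2^{1-j}Q$ of the required law in total variation. The two laws are therefore equal. Its expected cost on $\Omega_j$ is at most $CQ$, and monotone convergence completes the proof. ∎

### 4.4 Singular Interaction Kernels

*Proof of Theorem 2.2.* Now $a=I$ and $b(t,x)=B(t,x,G*\mu_t(x))$. Section 4.1 applies with $\eta=1/8$, and the only unknown input is $\bar b$. We use two kinds of probe at time $r$.

- A *position probe* returns $\mathrm{Sample}(r)$.
- A *density probe* at $y$ returns a variable bounded by $L+2$, whose mean is $f_r(y)$ for almost every $y$.

Let $\xi$ have density $|\xi|^{-\nu}/c_\nu$ on the unit ball, where $c_\nu$ is the normalising constant. Then

$$G*\mu_r(x)=\mathbb E\big[G(x-X_r)\mathbf 1_{\{|x-X_r|\ge1\}}\big]+c_\nu\,\mathbb E\big[G(\xi)|\xi|^\nu f_r(x-\xi)\big].$$

One probe of each kind thus gives a bounded unbiased estimator of $G*\mu_r(x)$. Lemma 4.4 then gives one of $b(r,x)$. To estimate $\bar b$, run this estimator with probability $\theta^{1/2-\eta}\le\theta^\eta$, and return zero otherwise. Proposition 4.6 follows as before, with an extra factor $\theta_i^\eta$ in the intensity of the $i$-th link.

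We now construct the density probe. At time zero it simply evaluates $f_0$. For $r>0$, let $s=r-r/\lceil r\rceil$. Draw $n$, $\theta_i$ and $z_i$ as in a proposal on $[s,r]$, but build the chain backwards:

$$x_{n+1}=y,\qquad x_i=x_{i+1}+\sqrt{\theta_i}\,z_i.$$

Run the correction. Let $Y$ be $N_0$ times the indicator of acceptance, times the result of a density probe at $(s,x_0)$. The calculation in Corollary 4.3 gives

$$\mathbb EY=\int f_s(x)p(s,x;r,y)\,dx=f_r(y)\quad\text{for almost every }y,$$

and $|Y|\le N_0(L+2)$. Apply Lemma 4.4 to $Y$ and a fixed $C^3$ function with bounded derivatives that is the identity on $[0,L]$ and takes values in $[-1,L+1]$. The result is the required probe. The exceptional null sets are harmless, because given the past both $x-\xi$ and $x_0$ have densities.

It remains to check Lemma 4.7 for both kinds of probe. For $r\le1$, the factors $\theta_i^\eta\le r^\eta$ give (4.3), and evaluations of $f_0$ count as own cost. For $r>1$ we obtain (4.4), plus a bounded expected number of density probes at time $s\le r-1/2$. These add $Ce^{-\lambda/2}$, which also tends to zero. The proof of Theorem 2.1 now applies, with ideal probes that return $X'\sim\mu_r$ or $f_r(y)$. ∎

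## 5 An Example at the Smoothness Threshold

This section proves Theorem 2.3.

### 5.1 The Model and its Explicit Solution

Take $d=1$, $A=1$ and $K(x,y)=(\cos y,\sin y)$. Let

$$B(m)=|m|^2\sin(\log|m|)\quad\text{for }0<|m|\le1,\qquad B(0)=0,$$

and cut this expression off smoothly outside the unit disc. The gradient of $B$ is Lipschitz, so $B\in C^{1,1}$. For $|\vartheta|<1$, consider the initial law

$$\mu_0=\tfrac{1+\vartheta}2\delta_0+\tfrac{1-\vartheta}2\delta_\pi.$$

The drift does not depend on $x$, so $X_t$ is a deterministic translate of $X_0+W_t$. Hence $|m_t|=|\vartheta|e^{-t/2}$ and $X_T=X_0+W_T+c_\vartheta$. Here $c_0=0$ and, for $\vartheta\ne0$,

$$c_\vartheta=\vartheta^2\operatorname{Im}\Big(e^{i\log|\vartheta|}\int_0^Te^{-(1+i/2)t}dt\Big).$$

The integral is nonzero. Consequently

$$g(\vartheta):=\mathbb E_\vartheta[\sin2X_T]=e^{-2T}\sin(2c_\vartheta)$$

is even and vanishes at zero, while $g(\vartheta)/\vartheta^2$ has no limit as $\vartheta\to0$.

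### 5.2 The Cost of an Exact Sampler

Suppose that an algorithm samples $X_T$ exactly for every $\vartheta$, and stops almost surely after $N$ draws from $\mu_0$. Assume for a contradiction that $\mathbb E_0N<\infty$.

Let $s_i=1$ if the $i$-th draw is $0$, and $s_i=-1$ otherwise. The likelihood ratio of the complete run, with respect to $\vartheta=0$, is

$$\ell_\vartheta=\prod_{i\le N}(1+\vartheta s_i),\qquad\mathbb E_0\ell_\vartheta=1.$$

Let $\hat X$ be the output, and put $R_\vartheta=(\ell_\vartheta+\ell_{-\vartheta}-2)/\vartheta^2$. Then

$$2g(\vartheta)/\vartheta^2=\mathbb E_0\big[R_\vartheta\sin2\hat X\big],\qquad\mathbb E_0R_\vartheta=0.\tag{5.1}$$

The inequality between the arithmetic and geometric means gives

$$\ell_\vartheta+\ell_{-\vartheta}\ge2(1-\vartheta^2)^{N/2}\ge2-2\vartheta^2N.$$

Thus $R_\vartheta+2N\ge0$. As $\vartheta\to0$, we have almost surely

$$R_\vartheta\to R:=\Big(\sum_{i\le N}s_i\Big)^2-N,$$

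and $\mathbb E_0R=0$ by Wald's second identity. Scheffé's lemma, applied to $R_\vartheta+2N$, shows that $R_\vartheta\to R$ in $L^1(\mathbb P_0)$. By (5.1), $g(\vartheta)/\vartheta^2$ converges. This contradicts Section 5.1 and proves Theorem 2.3. ∎

## 6 Conclusions

A Gaussian particle that carries slightly less than the local variance has a nonnegative discrepancy, and this discrepancy can be sampled even when the coefficients depend on the unknown law. The result is an exact sampler for McKean–Vlasov diffusions with finite expected cost, and with it the complexity $O(\varepsilon^{-2})$. On the Hölder scale, and with the initial law accessed through samples, the condition $\gamma>2$ is necessary and sufficient.

The result concerns complexity, and we have not implemented the algorithm. Our constants are very large, and we claim no polynomial bound in the dimension. The multilevel Picard methods of [13] and [17] do have such bounds, and they allow unbounded Lipschitz coefficients. Exact simulation with unbounded interactions or degenerate noise is not covered here.

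## A Appendix

### A.1 Proof of Lemma 4.1

Until $M$ is chosen, the constants in this proof do not depend on it. On $U_2$, each of $q$, $|v|^2$ and $v\cdot\bar av$ lies between two constant multiples of $|z|^2$. Also $|z|^{2\eta}\le1+|z|\le C\sqrt\rho$.

Since $\rho\ge M$, for large $M$ the square bracket in (3.3) is at least

$$2c\rho q-C\sqrt\rho\,q-C\sqrt q\ \ge\ c\rho q-C\sqrt q\ \ge\ -C/\rho.$$

Its prefactor lies between $0$ and $5\rho$. The last three terms of (3.3) are bounded in absolute value by $C\rho$. Hence $h\ge\eta\rho^2-C\rho$, and we fix $M$ so large that $h\ge1$. With this $M$, we also have $h\le C(1+|z|)^6$.

On $U_2$ we have $q\ge|z|^2/(2L)$, so

$$\log\frac{\Gamma_{4LI}(z)}{\Gamma_\Sigma(z)}\ge\frac{|z|^2}{8L}-C.$$

It follows that

$$E_0\ge E_1\ge\log C_1+\frac{|z|^2}{8L}-6\log(1+|z|)-C.$$

This is at least $2$ when $C_1$ is large. The bound $E_0\le C(1+|z|)^4$ follows from the definition.

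Finally, $h$ and $E_0$ are polynomials in $z$, $|z|^{2\eta}$ and $\theta^\eta$, whose coefficients are smooth functions of $u$ near the compact set $U_2$. Their derivatives in $u$ therefore grow at most polynomially in $z$. Since $h\ge1$, so do those of $\log h$. ∎

### A.2 Proof of Lemma 4.4

In this proof, constants depend only on $l,l',R,\gamma'$. Put $m=\mathbb EY$.

*Step 1: an exact Gaussian centred at $m$.* For the $i$-th coordinate, propose $\zeta$ from the density proportional to $\exp(-\zeta^2/2+R|\zeta|)$. This is a $\mathcal N(R,1)$ variable conditioned to be positive and given a random sign.

The variable $R|\zeta|-Y^i\zeta$ lies in $[0,2R|\zeta|]$. So the Poisson coin lets us accept $\zeta$ with probability $\exp(m^i\zeta-R|\zeta|)$. An accepted value has density proportional to $\exp(-\zeta^2/2+m^i\zeta)$, and hence has law $\mathcal N(m^i,1)$. The overall acceptance probability is at least $e^{-R^2/2}/2$, so the expected cost is bounded.

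Use fresh draws for each coordinate, and average $n$ independent copies. This produces an exact sample from $\mathcal N(m,I/n)$ at expected cost at most $Cn$.

*Step 2: removing the variance.* For $\omega>0$, put

$$T_\omega=(F*\Gamma_{\omega I})(m),\qquad Q_\omega=2T_\omega-T_{2\omega}.$$

Then $Q_\omega\to F(m)$ as $\omega\to0$. Define

$$S_\omega(x,\zeta)=\tfrac12\big[F(x+\sqrt\omega\,\zeta)+F(x-\sqrt\omega\,\zeta)\big]-F(x).$$

Taylor's formula gives, uniformly in $x$,

$$|S_\omega|\le C\Lambda\omega|\zeta|^2,\qquad|S_{3\omega}-3S_\omega|\le C\Lambda\omega^{\gamma'/2}|\zeta|^{\gamma'}.\tag{A.1}$$

The second bound holds because the quadratic terms cancel.

Let $\zeta\sim\mathcal N(0,2I)$ and $\varpi=2^{l/2}e^{-|\zeta|^2/4}$. This is the density of $\mathcal N(0,I)$ with respect to the law of $\zeta$. For an independent $\Xi\sim\mathcal N(m,\omega I)$,

$$\begin{aligned}\mathbb E\big[F(\Xi)-\varpi S_\omega(\Xi,\zeta)\big]&=Q_\omega,\\ \mathbb E\big[\varpi\,(S_{3\omega}-3S_\omega)(\Xi,\zeta)\big]&=2T_\omega-3T_{2\omega}+T_{4\omega}=Q_\omega-Q_{2\omega}.\end{aligned}\tag{A.2}$$

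Let $\omega_j=2^{-j}/n_0$ for a positive integer $n_0$. Draw an index $j\ge1$ with probability $\pi_j$ proportional to $2^{-j\gamma'/2}$. By Step 1, draw $\Xi_0\sim\mathcal N(m,\omega_0I)$ and $\Xi_j\sim\mathcal N(m,\omega_jI)$. Return

$$\hat F=F(\Xi_0)-\varpi S_{\omega_0}(\Xi_0,\zeta)+\frac{\varpi}{\pi_j}\,(S_{3\omega_j}-3S_{\omega_j})(\Xi_j,\zeta).$$

The quantity $\varpi(|\zeta|^2+|\zeta|^{\gamma'})$ is bounded. So (A.1) gives $|\hat F-F(\Xi_0)|\le C\Lambda/n_0$, which is at most one for $n_0=\lceil C\Lambda\rceil$. By (A.2),

$$\mathbb E\hat F=Q_{\omega_0}+\sum_{j\ge1}\big(Q_{\omega_j}-Q_{\omega_{j-1}}\big)=F(m).$$

The expected cost is at most $Cn_0(1+\sum_j2^j\pi_j)$. The series converges because $\gamma'>2$, which proves the lemma. ∎
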